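# Exact Landau levels from photon binding in ring-cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photons in a cavity can act as an internal degree of freedom of an atom, with far more states than any hyperfine manifold. We show that a neutral atom dispersively coupled to $n$ photons in a twisted ring cavity experiences the uniform synthetic magnetic field $4n\hbar/w^2$, where $w$ is the mode waist. At every coupling strength, the entire bound spectrum consists of exactly flat Landau levels. The low-lying levels obey two-sided bounds that are uniform in $n$. With $M$ modes, asymptotically $nM$ nearly degenerate states remain, which matches an upper bound on the flux. By contrast, the flux in the two-mode Raman scheme is recoil limited at every photon number. The lowest level survives the loss of a finite fraction of the photons, and counter-propagating modes give a spin-orbit interaction proportional to $n$.

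## I. Introduction

Landau levels underlie the quantum Hall effects. They are exactly flat because translations in a uniform magnetic field conserve the energy but do not commute with one another. Reproducing this structure with neutral atoms is a central aim of research on synthetic gauge fields [1].

Rapid rotation gives Landau levels at a frequency fixed by the trap [2]. Light offers stronger fields, subject to other limits. Raman beams give a gauge potential of the order of the recoil momentum [3], and vortex beams give a flux limited by their vorticity [4]. A large atomic spin extends the range of the gauge potential, but only in proportion to the spin [5,6]. Optical flux lattices [7] and their dark-state versions [8–10] remove the limit on the total flux. The best of these have a flat lowest band in the adiabatic limit [9,10], which broadens at finite coupling [10].

Mivehvar and Feder [11] proposed using the photon number of a ring cavity as a further resource. For a $\Lambda$ atom and two quantized modes, they obtained a spin-orbit interaction and a nonuniform magnetic field growing as $n^2$. Many cavity-induced gauge fields have since been proposed or observed [12–16], with the cavity field typically setting the amplitude of a Raman or tunneling process. The photon-number-dependent gauge potential of Ref. [17] is again of the order of the recoil momentum. Ref. [18] studies a Berry curvature in the space spanned by a lattice and the Fock ladder. As shown below, the growth found in Ref. [11] saturates, because the dressed states there exchange only one photon between the modes.

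In this work all $n$ photons follow the atom. Photons in a twisted ring cavity occupy Landau levels [19], and an atom that binds them acquires their combined effective charge. Several ingredients are known. Emitters at fixed positions form polaritons with Landau-level photons [20]. The degeneracy of a composite in a uniform field is set by its total charge [21], and impurities in quantum Hall fluids acquire gauge fields from their surroundings [22,23]. Barron and Varga [24] solved a quadratic one-mode model with exact Landau degeneracy, which appears below as a comparison Hamiltonian.

The new results concern a mobile atom with any number of photons, for which the Hamiltonian is not quadratic. Its whole bound spectrum is shown to be flat, with no adiabatic approximation for the motion. The level spacing, the effect of a finite number of modes, and the effect of photon loss are all bounded rigorously. The field grows linearly with $n$ without saturating, and it requires only one atomic ground state.

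Section II introduces the model, and Sec. III obtains its spectrum in the polariton frame. Section IV treats the attainable flux, spin-orbit interactions, photon loss and a two-mode variant. Section V discusses the limitations, and the Appendix contains the finite-mode estimate.

## II. Model and Hamiltonian

Consider an atom of mass $m$ confined to the waist plane of a twisted (nonplanar) ring cavity. We set $\hbar=1$, so that the flux quantum is $2\pi$. The geometry is tuned so that the co-propagating Laguerre-Gauss modes

$$
u_l(\mathbf r)=\frac{(\zeta^*)^l}{\sqrt{l!}}\,e^{-|\zeta|^2/2},\qquad \zeta=\frac{\sqrt2\,(x-iy)}{w},\qquad l=0,1,2,\ldots \tag{1}
$$

have the same frequency. They are the lowest-Landau-level orbitals for the field $B_0=4/w^2$ [19].

The cavity field at the atom is $E(\mathbf r)=\sum_l u_l(\mathbf r)a_l$. It couples with strength $g$ to a transition from which it is red detuned by $|\Delta|\gg g\sqrt n$. Eliminating the excited state leaves the light shift $-UE^\dagger E$, with $U=g^2/|\Delta|$. After adding a multiple of the conserved photon number $N=\sum_l a_l^\dagger a_l$, the Hamiltonian is

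$$
H=\frac{\mathbf p^2}{2m}+U\left[N-E^\dagger(\mathbf r)E(\mathbf r)\right]. \tag{2}
$$

The word "exact" below refers to this paraxial, dispersive model. Backscattering and spontaneous emission are neglected. Photon loss and a finite number of modes are included in Sec. IV.

Fix $N=n\ge1$ and define

$$
B=nB_0,\qquad \omega=B/m. \tag{3}
$$

The atom binds no photons at or above the threshold energy $nU$ of free motion far from all of them, so we call the spectrum below $nU$ the bound spectrum.

It is convenient to label the photons by $i=1,\ldots,n$, with symmetric wave functions. The orbital $l$ of photon $i$ is regarded as the number state $|l\rangle$ of an oscillator $b_i$. By Eq. (1), $E^\dagger$ creates a photon in the coherent state $|\zeta\rangle$ of this oscillator, so

$$
E^\dagger E=\sum_i|\zeta\rangle\langle\zeta|_i .
$$

We also need the operators

$$
b=\frac1{\sqrt n}\sum_i b_i,\qquad \Lambda=\sum_i b_i^\dagger b_i,\qquad N_0=\sum_i|0\rangle\langle0|_i . \tag{4}
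$$

Here $\Lambda$ is the orbital angular momentum of the light. One has $[b,b^\dagger]=1$, and $b^\dagger b\le\Lambda$ by the Cauchy-Schwarz inequality.

Let $P$ project onto the state with every photon in $l=0$. Since $n-N_0$ counts the photons with $l\ge1$,

$$
1-P\le n-N_0\le\Lambda,\qquad n-N_0\le n(1-P). \tag{5}
$$

## III. Polariton Mapping

### A. Separating the guiding center

Following Lee, Low and Pines [25], we refer the photons to the position of the atom, using the unitary operator

$$
D=\exp\left[\sqrt n\,(\zeta b^\dagger-\zeta^*b)\right].
$$

It gives $D^\dagger b_iD=b_i+\zeta$, and hence $D^\dagger E^\dagger E\,D=N_0$.

For the atomic motion, introduce

$$
c=\frac{\partial_\zeta+n\zeta^*/2}{\sqrt n},\qquad d=\frac{\partial_{\zeta^*}+n\zeta/2}{\sqrt n},\qquad \zeta=\frac{d+c^\dagger}{\sqrt n}. \tag{6}
$$

These are two independent oscillators. They are the cyclotron and guiding-center operators for the field $B$, since

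$$
\omega\left(c^\dagger c+\tfrac12\right)=\frac{(\mathbf p-\mathbf A)^2}{2m},\qquad \mathbf A=\frac B2(-y,x).
$$

Differentiating the antinormally and normally ordered forms of $D$ gives, respectively,

$$
D^\dagger\partial_\zeta D=\sqrt n\,(c+b^\dagger),\qquad -D^\dagger\partial_{\zeta^*}D=\sqrt n\,(c^\dagger+b).
$$

Because $\mathbf p^2/2m=-(\omega/n)\partial_\zeta\partial_{\zeta^*}$, the Hamiltonian becomes

$$
D^\dagger HD=I_d\otimes h,\qquad h=T+U(n-N_0),\qquad T=\omega\,(c^\dagger+b)(c+b^\dagger). \tag{7}
$$

The guiding center has dropped out. Each normalized eigenvector $\psi$ of $h$ therefore gives degenerate eigenstates of $H$,

$$
\Psi_s=D\left(|s\rangle_d\otimes\psi\right),\qquad s=0,1,2,\ldots
$$

The Landau orbitals satisfy $\sum_s\langle\mathbf r|j,s\rangle\langle j',s|\mathbf r\rangle=\delta_{jj'}B/2\pi$, and $D$ is unitary at each $\mathbf r$. The states $\Psi_s$ thus have the uniform total density $B/2\pi$ of one Landau level.

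The Hall drift is also exact. The guiding-center coordinates defined by $d/\sqrt n$ obey $[R_x,R_y]=-i/B$. If $-\mathbf F\cdot\mathbf r$ is added to $H$, Eq. (6) gives $\dot{\mathbf R}=\mathbf F\times\hat z/B$ for any $U$.

In the laboratory frame the conserved operator is $DdD^\dagger=b+\partial_{\zeta^*}/\sqrt n$. It generates a translation of the atom together with a displacement of the light. No finite set of atomic levels can play the role of the photons here. If translations by $\mathbf a$ and $\mathbf a'$ were accompanied by finite unitary matrices commuting up to the phase $e^{iB(\mathbf a\times\mathbf a')_z}$, taking determinants for all $\mathbf a,\mathbf a'$ would force $B=0$.

### B. Bound states at arbitrary coupling

It remains to show that $h$ has eigenvectors. It conserves the integer

$$
\nu=c^\dagger c-\Lambda .
$$

In a sector with $\nu<0$ one has $P=0$. For $\nu\ge0$, $P$ projects onto the single state $\phi_\nu=|\nu\rangle_c\otimes|0,\ldots,0\rangle$.

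The two factors of $T$ commute, and $b\phi_\nu=0$. Hence

$$
\langle\phi_\nu|T^j|\phi_\nu\rangle=\omega^j\left\|(c^\dagger)^j\phi_\nu\right\|^2=\omega^j\frac{(\nu+j)!}{\nu!}. \tag{8}
$$

These moments determine the distribution of $\xi=T/\omega$ in the state $\phi_\nu$, which is $\rho_\nu(\xi)=\xi^\nu e^{-\xi}/\nu!$.

We first show that the bound spectrum is discrete in each sector. Let $P_1=|0\rangle\langle0|_1$, and temporarily drop the permutation symmetry. For $n\ge2$, define

$$
b'=\frac{1}{\sqrt{n-1}}\sum_{i\ge2}b_i,\qquad Y=\sqrt n\,c+\sqrt{n-1}\,b'^\dagger,\qquad Z=\sqrt{n-1}\,c^\dagger+\sqrt n\,b'.
$$

Then $Y$, $Z$ and $b_1$ are independent oscillators, and

$$
T=\frac\omega n\,(Y^\dagger+b_1)(Y+b_1^\dagger),\qquad \nu=Y^\dagger Y-Z^\dagger Z-b_1^\dagger b_1-\Lambda'. \tag{9}
$$

Here $\Lambda'$ counts the quanta in the remaining $n-2$ relative oscillators. For $n=1$, set $Y=c$ and omit $Z$ and $\Lambda'$.

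The operator $T$ in Eq. (9) conserves $Y^\dagger Y-b_1^\dagger b_1$. Applying Eq. (8) to this pair of oscillators gives

$$
P_1(T+\omega)^{-1}P_1=f(Y^\dagger Y)P_1,\qquad f(j)=\int_0^\infty\frac{\rho_j(\xi)\,d\xi}{\omega(1+\xi/n)}\le\frac{n}{\omega j}\quad(j\ge1).
$$

At fixed $\nu$, Eq. (9) allows only finitely many states for each value of $Y^\dagger Y$, and $f(j)\to0$. Thus $P_1(T+\omega)^{-1/2}$ is compact in each sector, and the same holds for every other photon.

It follows that $N_0$ is a relatively compact perturbation of $T\ge0$. By Weyl's theorem such a perturbation preserves the essential spectrum [26]. In each sector, the spectrum of $h=T+nU-UN_0$ below $nU$ therefore consists of isolated eigenvalues of finite multiplicity.

Next we show that such eigenvalues exist. Equation (5) gives $h\le nU+T-nUP$. The rank-one problem $T-nUP$ has a negative eigenvalue precisely when

$$
nU\int_0^\infty\frac{\rho_\nu(\xi)}{\omega\xi}\,d\xi>1.
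$$

The integral diverges for $\nu=0$ and equals $1/(\omega\nu)$ otherwise. Every sector with $0\le\nu<nU/\omega$ therefore has a bound state. Together with Eq. (7), this proves the main result.

**Result 1.** *For every $n\ge1$ and $U>0$, the spectral subspace of $H$ below $nU$ is spanned by exactly flat Landau levels, each with $nB_0/2\pi$ states per unit area. There are at least $\lceil nU/\omega\rceil$ such levels.*

### C. The Landau ladder

Let $e_\nu$ be the bottom of the spectrum of $h$ in the sector $\nu\ge0$. Equation (5) gives

$$
T+U(1-P)\le h\le T+U\Lambda . \tag{10}
$$

On vectors annihilated by $P$, the expectation value of $h$ is at least $U$. By the min-max principle [26], sectors with $\nu<0$ have no spectrum below $U$, and each other sector has at most one state there.

For $n=1$ the first inequality is an equality. The bound levels are then the solutions $e_\nu<U$ of

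$$
1=U\int_0^\infty\frac{\rho_\nu(\xi)\,d\xi}{\omega\xi+U-e_\nu}.
$$

*Lower bound.* Put $\chi=T\phi_\nu/\|T\phi_\nu\|$. The Cauchy-Schwarz inequality and Eq. (8) give

$$
T\ge\frac{T|\phi_\nu\rangle\langle\phi_\nu|T}{\langle\phi_\nu|T|\phi_\nu\rangle}=(\nu+2)\omega\,|\chi\rangle\langle\chi|,\qquad |\langle\chi|\phi_\nu\rangle|^2=\frac{\nu+1}{\nu+2}.
$$

Insert this into the left side of Eq. (10). The resulting operator equals $U$ outside the span of $\phi_\nu$ and $\chi$. On that span it has trace $U+(\nu+2)\omega$ and determinant $(\nu+1)\omega U$. Its lowest eigenvalue is

$$
e_\nu^-=\tfrac12\left\{U+(\nu+2)\omega-\sqrt{[U-(\nu+2)\omega]^2+4U\omega}\right\}<U. \tag{11}
$$

*Upper bound.* Take trial states in which $b$ is the only excited photon oscillator, so that $\Lambda=b^\dagger b$. The right side of Eq. (10) then reduces to the quadratic model of Ref. [24],

$$
h_2=T+Ub^\dagger b=\Omega\,(\alpha^\dagger\alpha+1)+(\Omega+U)\,\beta^\dagger\beta . \tag{12}
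$$

Its frequency and normal modes are

$$
\Omega=\tfrac12\left(\sqrt{U^2+4U\omega}-U\right),\qquad \alpha=\frac{c+\gamma b^\dagger}{\sqrt{1-\gamma^2}},\qquad \beta=\frac{b+\gamma c^\dagger}{\sqrt{1-\gamma^2}},
$$

with $\gamma=\Omega/(\Omega+U)$. Equation (12) can be checked by substitution, using $\Omega=\omega(1-\gamma)$. Since $\nu=\alpha^\dagger\alpha-\beta^\dagger\beta$, the state with $\beta^\dagger\beta=0$ gives $e_\nu\le(\nu+1)\Omega$.

*Ordering.* In a sector $\nu\ge0$ the cyclotron number is fixed by $c^\dagger c=\nu+\Lambda$. Each such sector can therefore be identified with the photon space, on which

$$
T_\nu=\omega\left[\nu+\Lambda+bb^\dagger+\sqrt{\nu+\Lambda}\;b^\dagger+b\sqrt{\nu+\Lambda}\right].
$$

Consequently

$$
h_{\nu+1}-h_\nu=\omega\,(1+K+K^\dagger),\qquad K=\left(\sqrt{\nu+1+\Lambda}-\sqrt{\nu+\Lambda}\right)b^\dagger.
$$

The operator $K$ maps $\Lambda=j$ to $\Lambda=j+1$. Since $bb^\dagger\le\Lambda+1$, it does so with norm less than $\sqrt{j+1}/(2\sqrt{\nu+j+1})\le1/2$. Every expectation value of $h_{\nu+1}-h_\nu$ is thus positive. Hence $e_\nu\le e_{\nu+1}$, with strict inequality whenever $e_{\nu+1}$ is an eigenvalue.

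**Result 2.** *The spectrum of $H$ below $U$ consists of those $e_\nu$ that are smaller than $U$. They increase strictly with $\nu$, each is a single Landau level, and*

$$
e_\nu^-\le e_\nu\le(\nu+1)\Omega . \tag{13}
$$

*In particular, for $\omega<2U$ the ground states form one Landau level separated from the rest of the spectrum by a gap.*

The last statement follows because $\Omega<U$ exactly when $\omega<2U$.

The bounds depend on $n$ only through $\omega$. They also agree in the first nonadiabatic correction. For $(\nu+1)\omega\ll U$,

$$
e_\nu=(\nu+1)\,\omega\left[1-\frac\omega U+O\!\left(\frac{(\nu+1)\omega^2}{U^2}\right)\right]. \tag{14}
$$

The offset $\omega/2$ from the usual Landau ladder is the geometric scalar potential, which is constant here. At $U=10\omega$, for example, Eq. (13) gives $0.900\le e_0/\omega\le0.917$ and $1.783\le e_1/\omega\le1.833$. The gap then exceeds $0.86\,\omega$ for every photon number.

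## IV. Synthetic Magnetic Fields and Spin-Orbit Interactions

### A. Attainable magnetic flux

Consider first the scheme of Ref. [11]. In the bare spin basis, each of its two-dimensional blocks is, up to a constant,

$$
\frac{(\tilde q_z+k\sigma_z)^2}{2m}-\frac\delta2\sigma_z+\Omega_R\sqrt{n_1(n_2+1)}\,\sigma_x .
$$

Here $k$ is the mean wavenumber, $\delta$ is the two-photon detuning, $\Omega_R$ is the two-photon Rabi frequency, and $n_1,n_2$ are the mode occupations.

The gauge potential is the position of the band minimum. By the Hellmann-Feynman theorem, this is $\tilde q_z=-k\langle\sigma_z\rangle$, which lies in $[-k,k]$. The flux through a rectangle of length $z_0$ along the cavity axis therefore obeys

$$
|\Phi|\le2kz_0 \tag{15}
$$

for any width, field gradient and photon number.

The $n^2$ law of Ref. [11] is the leading term of an expansion in $4n_1(n_2+1)\Omega_R^2/\delta^2$. This parameter already equals one in the optimal nine-photon example given there. Equation (15) excludes the extrapolation to more than one flux quantum per plaquette of side $\lambda/2=\pi/k$. In the present scheme that value is exceeded as soon as $n>2\pi w^2/\lambda^2$.

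There is also a limit when all the photons participate. Take any atom-light coupling that is covariant under rotations, with internal angular momentum $J$. Let $\chi(\mathbf r)$ be a smooth, nondegenerate dressed state. At the origin it is an eigenstate of $J$, with some eigenvalue $J_0$. In the gauge $\chi(r,\varphi)=e^{-i(J-J_0)\varphi}\chi(r,0)$, the flux through a centered disk is

$$
\Phi=\oint i\langle\chi|\partial_\varphi\chi\rangle\,d\varphi=2\pi\left(\langle J\rangle_r-J_0\right).
$$

For a scalar atom and $n$ photons in the modes $l=0,\ldots,M-1$, this implies

$$
|\Phi|/2\pi\le n(M-1). \tag{16}
$$

The number of states in the present scheme matches this bound to leading order in $M$. Let $H_M$ be Eq. (2) with only these $M$ modes. The Appendix proves the following.

**Result 3.** *Let $U\ge6\omega$ and $0<\theta<1$, and define*

$$
q=\left\lfloor\frac{(1-\theta)\sqrt M}{4}\right\rfloor,\qquad \eta=3n^{3/2}U\left(\frac{1+\theta}{2}\right)^{q}. \tag{17}
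$$

*If $\eta\le U/2$, then $H_M$ has no spectrum below $e_0$ and has at least $\theta^2nM$ eigenvalues in $[e_0,e_0+\eta]$.*

At fixed $n$, $U$ and $\theta$, the width $\eta$ vanishes faster than any power of $1/M$. The constants are not optimized, so Eq. (17) should be read as an asymptotic statement.

### B. Synthetic spin-orbit interactions

The backward modes of a twisted cavity are the time reverses of the forward modes, with profiles $u_l^*$. As in Ref. [11], let the forward field $E_1$ couple only to the ground state $|a\rangle$ of a $\Lambda$ atom, and the backward field $E_2$ only to $|b\rangle$. Far from two-photon resonance the Raman term can be dropped, and only the light shifts remain. For equal shifts, and up to conserved terms,

$$
H_{\rm SO}=\frac{\mathbf p^2}{2m}+U\sigma_{aa}\left(N_1-E_1^\dagger E_1\right)+U\sigma_{bb}\left(N_2-E_2^\dagger E_2\right).
$$

For each spin, one family of photons is a spectator. The $a$ block is Eq. (2), and the $b$ block is its mirror image under $y\to-y$. For any fixed state of the spectators, Results 1 and 2 therefore apply to each spin, with fields $+n_1B_0$ and $-n_2B_0$.

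For $n_1=n_2=n$, the two spins have identical, exactly flat levels with opposite Hall drifts. When $U\gg\omega$, the projection of Eq. (7) onto $P$ gives

$$
\frac{(\mathbf p+\sigma_z\mathbf A)^2}{2m}+\frac\omega2=\frac{\mathbf p^2}{2m}+\frac{m\omega^2r^2}{8}+\frac\omega2\,\sigma_zL_z+\frac\omega2,
$$

where $\sigma_z=\sigma_{bb}-\sigma_{aa}$. This is the quantum spin Hall Hamiltonian of Bernevig and Zhang [27]. Its spin-orbit coefficient $\omega/2$ is proportional to $n$, whereas the coefficient $k/m$ of Ref. [11] is independent of $n$.

### C. Coherent states and cavity loss

Fock states are not essential. Since $N$ is conserved, each number component of a coherent state is a separate exact Landau problem. The relative spread of the field is $\langle N\rangle^{-1/2}$.

Now let every mode decay at the rate $\kappa$, with jump operators $\sqrt\kappa\,a_l$. The first photon is lost after a time of order $1/(n\kappa)$, but the Landau level lasts much longer.

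Because $\sum_la_l^\dagger a_l=N$, the jump times are independent of the state within an $n$-photon sector. Between jumps, the normalized evolution is generated by $H$ and conserves $\langle H\rangle$. A jump, summed over $l$, traces out one photon. This leaves $\langle\mathbf p^2\rangle$ unchanged and multiplies the nonnegative potential energy

$$
U\sum_i\big\langle 1-|\zeta\rangle\langle\zeta|_i\big\rangle
$$

by $(n-1)/n$. Thus $\langle H\rangle$ never increases, for any sequence of jump times.

Suppose that $\omega<2U$ and that the atom starts in the lowest level with $n$ photons. When $n'\ge1$ photons remain, $\langle H\rangle\le\Omega$ still holds. Let a prime denote evaluation at $\omega'=\omega n'/n$. By Result 2, the new lowest level lies at or above $e_0^{-\prime}$, and the rest of the spectrum lies at or above $e_1^{-\prime}$. If $p_{\rm out}$ is the probability of being outside the lowest level, then

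$$
(1-p_{\rm out})\,e_0^{-\prime}+p_{\rm out}\,e_1^{-\prime}\le\Omega .
$$

**Result 4.** *Conditioned on $n'$ photons remaining,*

$$
p_{\rm out}\le\frac{\Omega-e_0^{-\prime}}{e_1^{-\prime}-e_0^{-\prime}}\;\xrightarrow{\;U/\omega\to\infty\;}\;\frac{n-n'}{n'} . \tag{18}
$$

At $U=10\omega$, for example, the atom remains in the lowest level with probability above $0.87$ after a tenth of the photons have escaped. This holds for any $n$. The useful time is therefore set by $1/\kappa$ rather than $1/(n\kappa)$.

### D. A dark two-mode variant

The photons also follow the atom if they avoid it. Keep only $l=0,1$ and use blue detuning, so that the coupling is $+UE^\dagger E$. The state

$$
\left(a_1^\dagger-\zeta^*a_0^\dagger\right)^n|{\rm vac}\rangle
$$

is annihilated by $E$ and has $\langle\Lambda\rangle=n/(1+|\zeta|^2)$. Its adiabatic magnetic field is $-B/(1+|\zeta|^2)^2$. The total flux has magnitude $2\pi n$, which saturates Eq. (16) for $M=2$.

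For $n\gg1$ and $r\ll w$, one may make the approximation of replacing $a_1$ by $\sqrt n$ and dropping the Gaussian envelope. This gives

$$
H_{\rm dark}=\frac{\mathbf p^2}{2m}+U\left(a_0^\dagger+\sqrt n\,\zeta\right)\left(a_0+\sqrt n\,\zeta^*\right). \tag{19}
$$

In its dark state the cavity field cancels the drive at the atom, as in Ref. [28].

After setting $b=-a_0$ and reflecting $y$, the transformation $D$ maps Eq. (19) to $I_d\otimes h_2$. Its spectrum is therefore the flat spectrum of Eq. (12). Barron and Varga [24] found that a chiral cavity alone does not realize this quadratic model for an electron. Here it arises for an atom driven by a vortex beam in a single-mode cavity.

## V. Discussion and Conclusions

An atom that binds $n$ photons in a twisted ring cavity carries $n$ units of their effective charge. Its bound spectrum consists of exactly flat Landau levels at any coupling, whereas the flat bands of Refs. [9,10] require the adiabatic limit. The recoil bound that constrains the scheme of Ref. [11] does not apply, and the number of states is asymptotically as large as Eq. (16) suggests is possible. For $^{87}$Rb with $w=20\,\mu$m and $\lambda=780$ nm, about $4\times10^3$ photons give one flux quantum per $(\lambda/2)^2$, with $\omega/2\pi\approx5$ kHz.

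The experimental requirements are severe, and the following are estimates only. Aberrations limit the number of degenerate modes [29]. Resolving the levels requires $\kappa\ll\omega\lesssim U$. For an atomic linewidth $\Gamma$, the spontaneous emission rate is approximately $\Gamma U^2\langle E^\dagger E\rangle/g^2$.

With red detuning $\langle E^\dagger E\rangle\approx n$, so one needs $g^2/\kappa\Gamma\gg n$. This is beyond present optical cavities at the photon numbers above. The dark variant is more favorable. In the lowest level of Eq. (19),

$$
\langle E^\dagger E\rangle=\frac{\partial\Omega}{\partial U}=\frac{\Omega^2}{U(U+2\Omega)},
$$

so the emission rate is at most about $\Gamma\Omega^2/g^2$. The window $\kappa\ll\Omega\ll g^2/\Gamma$ then opens once $g^2/\kappa\Gamma\gg1$, with no factor of $n$.

Two theoretical questions remain. For $\omega\ge2U$ the bound levels are still flat, but we have not shown that the lowest one is unique and gapped. In addition, all the results concern a single atom, as do those of Ref. [11]. Several atoms would share the photons and interact through them. Whether they can form a quantum Hall liquid is not settled here.

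## Appendix: Finite Number of Modes

We prove Result 3. Let $\psi=\sum_j\psi_j$ be the normalized ground state of $h$, where $\psi_j$ has $\Lambda=c^\dagger c=j$. Since $e_0\le\Omega<\omega$, the hypothesis gives $U-e_0\ge5\omega$.

**Decay of the photon cloud.** The argument is of Agmon type [30]. Let $F_j=\min(e^{\sqrt j},C)$ with $C>1$, and let $F$ be the corresponding function of $\Lambda$. Because $F_0=1$, the vector $(F-1)\psi$ is annihilated by $P$. Equation (10) and $(h-e_0)\psi=0$ then give

$$
\begin{aligned}
(U-e_0)\|(F-1)\psi\|^2&\le\big\langle(F-1)\psi\big|\,h-e_0\,\big|(F-1)\psi\big\rangle\\
&=-\sum_j(F_{j+1}-F_j)^2\,{\rm Re}\,\langle\psi_{j+1}|h|\psi_j\rangle .
\end{aligned}
$$

Only the term $\omega c^\dagger b^\dagger$ raises $\Lambda$, so

$$
|\langle\psi_{j+1}|h|\psi_j\rangle|\le\omega(j+1)\|\psi_{j+1}\|\,\|\psi_j\|.
$$

Also $0\le\ln(F_{j+1}/F_j)\le(j+1)^{-1/2}$. By convexity of $\sinh$,

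$$
(j+1)(F_{j+1}-F_j)^2\le4\sinh^2(1/2)\,F_jF_{j+1}\le1.09\,F_jF_{j+1}.
$$

Hence $5\|(F-1)\psi\|^2\le1.09\|F\psi\|^2$. This implies $\|F\psi\|\le1+\|F\psi\|/2$. Letting $C\to\infty$ yields

$$
\big\|e^{\sqrt\Lambda}\psi\big\|\le2. \tag{A1}
$$

**Weight in the missing modes.** By Eq. (6),

$$
D^\dagger b_1D=X+\frac d{\sqrt n},\qquad X=b_1+\frac{c^\dagger}{\sqrt n}.
$$

Expand $X^i$ into $2^i$ monomials. Each maps $\psi_j$ to a vector of norm at most $(j+i)^{i/2}\|\psi_j\|$, and its images for different $j$ are orthogonal. Equation (A1) therefore gives, for $i\ge1$,

$$
\|X^i\psi\|\le2^{i+1}\sup_{x\ge0}\,(x+\sqrt i)^ie^{-x}\le2^{i+1}\,i^i\,e^{\sqrt i-i}\le2(2i)^i .
$$

The operator $d$ commutes with $X$, and $\|d^i|s\rangle\|\le s^{i/2}$. The binomial theorem now gives

$$
\|b_1^q\Psi_s\|\le2\left(\sqrt{s/n}+2q\right)^q .
$$

Let $\Pi$ project onto states with every photon in $l<M$, and put $\tau=\|(1-\Pi)\Psi_s\|^2$. On orbitals with $l\ge M$ one has $(b_1^\dagger)^qb_1^q\ge(M-q)^q$. Summing over the $n$ photons,

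$$
\tau\le4n\left[\frac{(\sqrt{s/n}+2q)^2}{M-q}\right]^q .
$$

For $s\le\theta^2nM$ and $q$ as in Eq. (17),

$$
\sqrt{s/n}+2q\le\frac{1+\theta}{2}\sqrt M,\qquad \left(1-\frac qM\right)^{q}\ge1-\frac{q^2}{M}\ge\frac{15}{16}.
$$

It follows that

$$
\tau\le5n\left(\frac{1+\theta}2\right)^{2q}=\frac{5\eta^2}{9n^2U^2}<\frac12 . \tag{A2}
$$

**Eigenvalues.** The Hamiltonian $H_M$ is the restriction of $\Pi H\Pi$ to the range of $\Pi$, so $H_M\ge e_0$. The kinetic energy commutes with $\Pi$, and the potential $W=U(n-E^\dagger E)$ satisfies $0\le W\le nU$. Using $(H-e_0)\Psi_s=0$,

$$
\langle\Pi\Psi_s|H-e_0|\Pi\Psi_s\rangle=-\langle(1-\Pi)\Psi_s|W|\Pi\Psi_s\rangle\le\frac{nU}2\sqrt{\tau(1-\tau)} .
$$

Dividing by $\|\Pi\Psi_s\|^2=1-\tau$ and using Eq. (A2), the energy of $\Pi\Psi_s$ is at most $e_0+nU\sqrt\tau\le e_0+\eta$.

The total angular momentum $L_z+\Lambda=d^\dagger d-\nu$ commutes with $H$, $D$ and $\Pi$, and it equals $s$ on $\Psi_s$. The trial states for different $s$ therefore lie in different invariant subspaces of $H_M$.

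Finally, the potential in $H_M$ is a finite matrix that tends to $nU$ as $r\to\infty$. Its essential spectrum thus starts at $nU>e_0+\eta$. The min-max principle supplies an eigenvalue in $[e_0,e_0+\eta]$ for each integer $0\le s\le\theta^2nM$, which proves Result 3.
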